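\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[ruled]{algorithm2e}
\usepackage[shortlabels]{enumitem}
\usepackage{natbib}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\lex}{\mathrm{lex}}
\DeclareMathOperator{\cl}{cl}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{A Short Proof That Bivalued Yankee Swap Is Optimal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the fair allocation of indivisible goods when valuations are submodular and every marginal gain is $1$ or $c$, for an integer $c\ge 2$. Cousins, Viswanathan and Zick proved that their Bivalued Yankee Swap algorithm maximizes every justice criterion in a broad class, which includes Nash welfare, leximin and $p$-mean welfare for $p<1$. They also proved that its output is dominating among the maximizers. We give a short, self-contained proof of this theorem, with the same algorithm, hypotheses and conclusion. The proof rests on one invariant: no agent ever holds more high valued goods, or more low valued goods, than it does at the optimum. Checking the invariant takes two cases, each settled by a single exchange between two agents.
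\end{abstract}

\section{Introduction}

Computing an exactly optimal fair allocation of indivisible goods is intractable in general, so the valuation classes that admit efficient algorithms are of special interest. One such class is that of \emph{bivalued submodular} valuations, where marginal gains are non-increasing and take only two values, the smaller dividing the larger. After scaling, the two values are $1$ and an integer $c$.

For this class, \citet{CVZ} introduced \emph{Bivalued Yankee Swap}. The algorithm is greedy. It repeatedly selects the agent whose next good would help the objective most, and gives that agent a high valued good if a chain of swaps can supply one. Once no such chain exists, the agent competes only for low valued goods. The algorithm takes a few lines to state, but its correctness proof is a long case analysis. This paper replaces that analysis with a short induction.

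\subsection{Our Contributions}

We give a new proof of the main theorem of \citet{CVZ}, stated formally as Theorem~\ref{thm:main}.

\begin{theorem*}[Informal]
Let $\Psi$ be a symmetric, monotone justice criterion with a decreasing gain function. Under bivalued submodular valuations with integer $c$, Bivalued Yankee Swap finds a $\Psi$-maximizing allocation that no other $\Psi$-maximizing allocation dominates.
\end{theorem*}

The original proof \citep[Section 5]{CVZ} uses ten lemmas and has cases nested three deep. It compares the output with an optimal allocation in three separate extremal arguments. The first bounds the number of high valued goods from below for some agents, the second bounds it from above for all agents, and the third treats the utilities. Here one lemma with two cases (Lemma~\ref{lem:below}) replaces all three arguments, together with the rebalancing lemma on which they rely.

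We assume no result from the fair allocation literature. Even the facts about transfer paths, which the original proof imports from earlier work, are proved in Section~\ref{sec:clean} from elementary properties of matroids.

\subsection{Our Techniques}

Two choices account for the simplification. First, we compare the algorithm with the optimum at the \emph{first iteration where it would overshoot}, and we track high and low valued goods together. At that moment the optimum contains at least as much of everything as the current allocation. Every unit that the optimum has in excess therefore belongs to an agent whom the greedy rule has just considered. One use of the rule gives the inequality we need, and we never compare different iterations or choose extremal agents.

Second, we take the optimum over \emph{profiles}, which record only how many goods of each kind each agent has. A profile need not come from an allocation. We can therefore modify it by arithmetic, without asking which goods move or whether a low valued good becomes high valued for its new owner. The algorithm itself shows that the best profile is attained.

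\subsection{Related Work}

The algorithm, the conditions on $\Psi$, the notion of domination and the matroid of high valued goods are all due to \citet{CVZ}. Our Case~1 condenses their rebalancing argument \citep[Section 5.4]{CVZ}, in which low valued goods pay for a high valued one. We know of no other proof of their theorem in its full generality.

\citet{Akrami} earlier solved the case of Nash welfare with additive valuations, also using the fact that a high valued good is worth an integer number of low valued ones. \citet{Mehlhorn} simplified the analysis of the additive half-integer case, in part by counting low valued goods instead of tracking them; profiles apply the same idea. \citet{CVZmixed} use decompositions and transfer paths to compute leximin allocations of mixed goods and chores.

Showing that a greedy solution stays below an optimal one is a classical way to analyze greedy algorithms; see \citet{FG} for greedy resource allocation over polymatroids. For binary submodular valuations, \citet{VZgeneral} prove such a containment at one specially chosen iteration, and \citet{CVZ} do the same for high valued goods. Our observation is that the containment for both kinds of goods can be maintained inductively, and that it implies the whole theorem. The path lemmas of Section~\ref{sec:clean} are standard in matroid partitioning \citep[Chapter 42]{Schrijver}. Versions for fair allocation appear in \citet{BV} and \citet{VZ}.

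\section{Preliminaries}

Let $N=\{1,\dots,n\}$ be the set of agents and $G$ a set of $m$ goods. We abbreviate $S\cup\{g\}$ to $S+g$ and $S\setminus\{g\}$ to $S-g$. Fix an integer $c\ge2$. A valuation $v_i$ is \emph{$\{1,c\}$-SUB} if $v_i(\emptyset)=0$ and the marginal gain $v_i(S+g)-v_i(S)$, for $g\notin S$, lies in $\{1,c\}$ and does not increase as $S$ grows. All agents have such valuations.

An \emph{allocation} $X=(X_0,X_1,\dots,X_n)$ partitions $G$, with $X_0$ holding the goods given to nobody. Its \emph{utility vector} is $u^X=(v_i(X_i))_{i\in N}$ and its \emph{size vector} is $(|X_i|)_{i\in N}$.

For $x\in\Z^n_{\ge0}$, we write $|x|$ for the sum of its entries and $s(x)$ for $x$ sorted in ascending order. The $i$-th unit vector is $e_i$. Vectors are compared coordinatewise by $\le$ and lexicographically by $\succ_\lex$.

\subsection{Justice Criteria}

A \emph{justice criterion} $\Psi$ is a complete, transitive relation $\succeq_\Psi$ on $\Z^n_{\ge0}$. We write $\succ_\Psi$ for its strict part and $=_\Psi$ for indifference. An allocation $X$ is \emph{$\Psi$-maximizing} if $u^X\succeq_\Psi u^Y$ for every allocation $Y$.

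Ties between such allocations are broken using the functions
\[
\beta_i(S)=\frac{v_i(S)-|S|}{c-1}.
\]
Each $\beta_i$ vanishes on $\emptyset$ and has non-increasing marginal gains in $\{0,1\}$, so it is the rank function of a matroid on $G$. The independent sets are the bundles with $v_i(S)=c|S|$, which are called \emph{clean} for $i$. Thus $\beta_i(S)$ is the size of a largest clean subset of $S$. We regard $S$ as consisting of $\beta_i(S)$ high valued goods, worth $c$ each, and $|S|-\beta_i(S)$ low valued goods, worth $1$ each. Let $\beta^X=(\beta_i(X_i))_{i\in N}$.

\begin{definition}[Domination]\label{def:dom}
An allocation $X$ \emph{dominates} an allocation $Y$ if
\[
\big(s(\beta^X),\beta^X,u^X\big)\succ_\lex\big(s(\beta^Y),\beta^Y,u^Y\big),
\]
where each triple is read as one vector of length $3n$. A $\Psi$-maximizing allocation is \emph{dominating} if no $\Psi$-maximizing allocation dominates it.
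\end{definition}

\citet{CVZ} phrase this definition using the utility vector of the clean part of $X$. That vector is $c\beta^X$, so the two definitions agree.

\begin{example}
Take three goods and two agents with $v_1(S)=|S|$ and $v_2(S)=c|S|$. Nash welfare is maximized at the utility vectors $(1,2c)$ and $(2,c)$, where $\beta^X$ equals $(0,2)$ and $(0,1)$ respectively. The first dominates the second, although its utility vector is lexicographically smaller.
\end{example}

\section{Understanding Clean Allocations}\label{sec:clean}

Let $\cl_i(T)=\{g\in G:\beta_i(T+g)=\beta_i(T)\}$ be the closure of $T$ in agent $i$'s matroid. We use two elementary properties that hold in every matroid.
\begin{description}
\item[(M1)] Subsets of clean bundles are clean. If $S$ and $T$ are clean and $|S|<|T|$, then $S+g$ is clean for some $g\in T\setminus S$.
\item[(M2)] If $S\subseteq\cl_i(T)$ is clean and $g\notin\cl_i(T)$, then $S+g$ is clean.
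\end{description}
An allocation $A$ is \emph{clean} if $A_i$ is clean for $i$, for every $i\in N$. Let $\cP\subseteq\Z^n_{\ge0}$ be the set of size vectors of clean allocations. By (M1), $\cP$ is closed downward.

The \emph{exchange graph} $\cG(A)$ of a clean allocation $A$ has vertex set $G$. For $h\in N$ and $g\in A_h$, it has an edge $g\to g'$ whenever $\beta_h(A_h-g+g')=\beta_h(A_h)$, or equivalently $g'\notin\cl_h(A_h-g)$. Let $F_i(A)=G\setminus\cl_i(A_i)$. A \emph{path for $i$} is a path $(g_1,\dots,g_r)$ in $\cG(A)$ from $F_i(A)$ to $A_0$, where $r=1$ is allowed.\footnote{\citet{CVZ} also include edges leaving $A_0$. These affect neither the existence of a path to $A_0$ nor the shortest such paths.} To \emph{augment} along it, we give $g_{p+1}$ to the owner of $g_p$ in $A$ for each $p<r$, and give $g_1$ to $i$.

Our first lemma describes the effect of an augmentation.

\begin{lemma}\label{lem:augment}
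Let $A$ be a clean allocation with size vector $a$. Augmenting along a shortest path $(g_1,\dots,g_r)$ for $i$ gives a clean allocation with size vector $a+e_i$ and unallocated set $A_0-g_r$.
\end{lemma}
\begin{proof}
Fix $h\in N$ and carry out its trades ``$g_p$ out, $g_{p+1}$ in'' in decreasing order of $p$. Just before the trade at $p$, each good of $h$ other than $g_p$ either lies in $A_h-g_p$ or is some $g_q$ with $q>p+1$. A shortest path has no edge $g_p\to g_q$ for such $q$. So all these goods lie in $\cl_h(A_h-g_p)$, while $g_{p+1}$ does not. By (M2), the trade keeps the bundle clean and of the same size.

Likewise, no $g_q$ with $q>1$ lies in $F_i(A)$. After its trades, the bundle of $i$ is therefore contained in $\cl_i(A_i)$, and (M2) lets us add $g_1$. Finally, $g_r$ is the only good of the path in $A_0$.
\end{proof}

Our second lemma says when a path exists.

\begin{lemma}\label{lem:exists}
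Let $A$ and $B$ be clean allocations with size vectors $a$ and $b$. If $|a|<|b|$, then $\cG(A)$ contains a path for some agent $j$ with $a_j<b_j$.
\end{lemma}
\begin{proof}
Let $R$ be the set of goods reachable in $\cG(A)$ from $\bigcup_{j:\,a_j<b_j}F_j(A)$. We claim that for every $h\in N$,
\begin{equation}\label{eq:count}
b_h-a_h\le|B_h\cap R|-|A_h\cap R|.
\end{equation}
Suppose this fails, that is, $|B_h\setminus R|>|A_h\setminus R|$. By (M1), $(A_h\setminus R)+g'$ is clean for some $g'\notin A_h\cup R$. If $A_h$ meets $R$, then (M1) extends this set to a clean set $A_h-g+g'$ with $g\in A_h\cap R$. The edge $g\to g'$ then leaves $R$, which is impossible. So $A_h\cap R=\emptyset$ and $g'\in F_h(A)\setminus R$. By the definition of $R$, this gives $b_h\le a_h$, and \eqref{eq:count} holds after all.

Summing \eqref{eq:count} over $N$ gives $0<|b|-|a|\le|A_0\cap R|-|B_0\cap R|$. Hence $R$ meets $A_0$.
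\end{proof}

We restate these lemmas in terms of size vectors.

\begin{lemma}\label{lem:P}
Let $A$ be a clean allocation with size vector $x$, and let $i\in N$.
\begin{enumerate}[(a)]
\item $\cG(A)$ contains a path for $i$ if and only if $x+e_i\in\cP$.
\item Suppose $x+e_i\in\cP$, and let $y\in\cP$ satisfy $x\le y$ and $x\ne y$. Then $y+e_i-e_j\in\cP$ for some $j$ with $x_j<y_j$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) follows from Lemma~\ref{lem:augment} and from Lemma~\ref{lem:exists} with $b=x+e_i$. For (b), start with $a=x+e_i$, so that $|a|\le|y|$. While $|a|<|y|$, the two lemmas let us add $1$ to a coordinate in which $a$ is less than $y$, without leaving $\cP$. We end with $a\in\cP$ such that $x+e_i\le a\le y+e_i$ and $|a|=|y|$. Thus $a=y+e_i-e_j$ for some $j$ with $x_j<y_j$.
\end{proof}

\section{Bivalued Yankee Swap}

The algorithm of \citet{CVZ} maintains a clean allocation $X^c$ and \emph{provisional} bundles $X^1_1,\dots,X^1_n\subseteq X^c_0$. The current allocation $X$ gives agent $j$ the bundle $X_j=X^c_j\cup X^1_j$. A good is \emph{free} if it lies in $X^c_0$ and in no provisional bundle. The set $U$ contains the agents still competing for high valued goods. A real-valued \emph{gain function} $\phi(u,j,d)$ scores the step of adding $d\in\{1,c\}$ to the $j$-th entry of $u\in\Z^n_{\ge0}$.

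Algorithm~\ref{alg} gives the details. The original pseudocode maximizes the gain over $U$ and over $N\setminus U$ separately and then compares the two maxima. We write the same rule as one maximization.

\begin{algorithm}[ht]
\DontPrintSemicolon
\caption{Bivalued Yankee Swap}\label{alg}
$X^c\gets(G,\emptyset,\dots,\emptyset)$;\quad $X^1_j\gets\emptyset$ for all $j\in N$;\quad $U\gets N$\;
\While{$\sum_{j\in N}|X^1_j|<|X^c_0|$}{
  $d_j\gets c$ for $j\in U$, and $d_j\gets1$ for $j\in N\setminus U$\;
  select $i\in N$ maximizing $\phi(u^X,i,d_i)$, with ties going first to $U$ and then to the least index\;
  \uIf{$i\notin U$}{
    add a free good to $X^1_i$\;
  }
  \uElseIf{$\cG(X^c)$ contains a path for $i$}{
    augment $X^c$ along a shortest path for $i$\;
    if the last good of the path lies in some $X^1_j$, replace it there by a free good\;
  }
  \Else{
    $U\gets U-i$\;
  }
}
\Return $X$\;
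\end{algorithm}

\subsection{Which Criteria Does the Algorithm Maximize?}

The hypotheses on $\Psi$ are those of \citet{CVZ}. They are required for all $u,z\in\Z^n_{\ge0}$, $i,j\in N$ and $d,d'\in\{1,c\}$.
\begin{description}
\item[(C1) Symmetric Pareto dominance.] If $s(u)\ge s(z)$ then $u\succeq_\Psi z$, with indifference exactly when $s(u)=s(z)$.
\item[(C2) Gain function.] The function $\phi$ has the following properties.
\begin{description}
\item[(G1)] If $\phi(z,i,d)\ge\phi(z,j,d')$ then $z+de_i\succeq_\Psi z+d'e_j$, with indifference exactly when the two gains are equal.
\item[(G2)] If $u_i\le z_i$ then $\phi(u,i,d)\ge\phi(z,i,d)$, with equality when $u_i=z_i$.
\item[(G3)] If $z_i\le z_j$ then $\phi(z,i,d)\ge\phi(z,j,d)$, with equality exactly when $z_i=z_j$.
\end{description}
\end{description}
By (C1), $\Psi$ is indifferent to permuting the entries of a vector, and increasing an entry is a strict improvement.

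\begin{theorem}[{\citealp[Theorem 4.2]{CVZ}}]\label{thm:main}
Let $c\ge2$ be an integer and let every agent have a $\{1,c\}$-SUB valuation. If $\Psi$ and $\phi$ satisfy (C1) and (C2), then Algorithm~\ref{alg} returns a dominating $\Psi$-maximizing allocation.
\end{theorem}

\section{Proof of Theorem~\ref{thm:main}}

We define the target, record what an iteration does, and show that no iteration overshoots the target.

\subsection{The Best Profile}

\begin{definition}[Profile]
A \emph{profile} is a pair $(y,\ell)\in\cP\times\Z^n_{\ge0}$ with $|y|+|\ell|\le m$. Its \emph{value} is the vector $w=cy+\ell$. A profile $(y',\ell')$ with value $w'$ \emph{beats} $(y,\ell)$ if either $w'\succ_\Psi w$, or
\[
w'=_\Psi w\quad\text{and}\quad\big(s(y'),y',w'\big)\succ_\lex\big(s(y),y,w\big).
\]
\end{definition}

This is a strict total order on a finite nonempty set. From now on, $(y,\ell)$ denotes the best profile and $w=cy+\ell$ its value. We have $|y|+|\ell|=m$, since otherwise $(y,\ell+e_1)$ would beat it by (C1).

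The \emph{profile of an allocation} $Y$ is $\big(\beta^Y,(|Y_j|-\beta_j(Y_j))_{j\in N}\big)$. Choosing a largest clean subset of each bundle shows that $\beta^Y\in\cP$, so this is indeed a profile. Its value is $u^Y$. By Definition~\ref{def:dom}, any allocation whose profile is $(y,\ell)$ is therefore a dominating $\Psi$-maximizing allocation.

\subsection{What an Iteration Does}

Let $x=(|X^c_j|)_{j\in N}$ and $k=(|X^1_j|)_{j\in N}$ be the counts maintained by the algorithm.

\begin{lemma}\label{lem:basic}
Initially and after each iteration:
\begin{enumerate}[(a)]
\item $X^c$ is clean, and the provisional bundles are disjoint subsets of $X^c_0$;
\item $k_j=0$ for $j\in U$, and $x+e_j\notin\cP$ for $j\notin U$;
\item the profile of $X$ is $(x,k)$, so $u^X=cx+k$.
\end{enumerate}
The algorithm stops after at most $m+n$ iterations, with $|x|+|k|=m$.
\end{lemma}
\begin{proof}
Part (a) follows by induction from Lemma~\ref{lem:augment}. The loop condition says that $|x|+|k|<m$, so a free good exists at the start of each iteration. If an augmentation takes a provisional good, that free good is still available to replace it.

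Each iteration thus adds $1$ to $x_i$ for some $i\in U$, adds $1$ to $k_i$ for some $i\notin U$, or removes an agent from $U$. This gives the first half of (b) and the claim about termination. When $j$ leaves $U$, we have $x+e_j\notin\cP$ by Lemma~\ref{lem:P}(a). This remains true because $x$ only grows and $\cP$ is closed downward.

For (c), if $X^1_j\ne\emptyset$ then $x+e_j\notin\cP$ by (b). No good of $X^1_j\subseteq X^c_0$ can then be added to $X^c_j$ while keeping it clean. Hence $\beta_j(X_j)=x_j$ by (M1).
\end{proof}

\subsection{The Algorithm Never Overshoots}

The next lemma contains the entire optimality argument.

\begin{lemma}\label{lem:below}
Throughout the algorithm, $x\le y$ and $k\le\ell$.
\end{lemma}
\begin{proof}
Both inequalities hold initially. Suppose some iteration is the first to violate one of them. Let $i$ be the agent it selects, and let $x$, $k$, $U$, $(d_j)_{j\in N}$ and $u=cx+k$ refer to its start. If $x_j<y_j$, then $x+e_j\le y$ and so $x+e_j\in\cP$. By Lemma~\ref{lem:basic}(b),
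\begin{equation}\label{eq:active}
x_j<y_j\quad\Longrightarrow\quad j\in U.
\end{equation}
If $i\in U$, the violation means that $x+e_i\in\cP$ and $x_i=y_i$. If $i\notin U$, it means that $k_i=\ell_i$, and again $x_i=y_i$ by \eqref{eq:active}. We reach a contradiction by constructing a profile $(y',\ell')$, with value $w'$, that beats $(y,\ell)$.

\medskip\noindent\textbf{Case 1: $i\in U$ and $x\ne y$.}
Lemma~\ref{lem:P}(b) gives an agent $j$ with $x_j<y_j$ and $y':=y+e_i-e_j\in\cP$. Then $j\ne i$, and $j\in U$ by \eqref{eq:active}. Since $u_i=cx_i$, $u_j=cx_j$, and $i$ was selected over $j$, (G3) gives $x_i\le x_j$, with equality only if $i<j$. Therefore
\begin{equation}\label{eq:gap}
y_i+1\le y_j,\qquad\text{with equality only if }i<j.
\end{equation}
If \eqref{eq:gap} is strict, both $y'_i$ and $y'_j$ exceed $y_i=\min\{y_i,y_j\}$, so $s(y')\succ_\lex s(y)$. Otherwise $y'$ swaps two entries of $y$, moving the larger one to the earlier position. Either way $(s(y'),y')\succ_\lex(s(y),y)$, and it remains to choose $\ell'$ so that $w'\succeq_\Psi w$.

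Let $i$ compensate $j$ with $t$ low valued goods:
\[
t=\max\{0,\;w_i+c-w_j\},\qquad \ell'=\ell-te_i+te_j.
\]
The number $t$ is an integer because $c$ is. By \eqref{eq:gap} we have $w_j\ge cy_i+c$, so $t\le w_i-cy_i=\ell_i$. Hence $(y',\ell')$ is a profile, with value $w'=w+(c-t)(e_i-e_j)$. If $t>0$, then $w'$ is $w$ with entries $i$ and $j$ swapped, so $w'=_\Psi w$ by (C1). If $t=0$, then $z=w-ce_j$ satisfies $0\le z_i\le z_j$, so (G3) and (G1) give $w'=z+ce_i\succeq_\Psi z+ce_j=w$.

\medskip\noindent\textbf{Case 2: $i\notin U$ or $x=y$.}
If $i\in U$, then $y+e_i=x+e_i\in\cP$. This forces $\ell_i=0=k_i$, as otherwise $(y+e_i,\ell-e_i)$ would beat $(y,\ell)$ by (C1). So, whether or not $i\in U$, we have $x_i=y_i$ and $k_i=\ell_i$.

Since $|x|+|k|<m=|y|+|\ell|$, some entry $y_j$ or $\ell_j$ exceeds its counterpart $x_j$ or $k_j$, and necessarily $j\ne i$. Lower that entry by one. Put $d=c$ if it is $y_j$, and $d=1$ if it is $\ell_j$. By \eqref{eq:active}, $d\le d_j$. Then give $i$ the unit that the algorithm gives it: raise $y_i$ by one if $i\in U$, and raise $\ell_i$ by one otherwise. The result $(y',\ell')$ is a profile, because $y'=y+e_i$ if $i\in U$ and $y'\le y$ otherwise.

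The vector $z=w-de_j$ satisfies $z\ge u$ and $z_i=u_i$. By (G2) and the selection of $i$,
\begin{equation}\label{eq:chain}
\phi(z,i,d_i)=\phi(u,i,d_i)\ge\phi(u,j,d_j)\ge\phi(z,j,d_j).
\end{equation}
By (G1) and (C1),
\[
w'=z+d_ie_i\;\succeq_\Psi\;z+d_je_j\;\succeq_\Psi\;z+de_j=w.
\]
As $(y,\ell)$ is the best profile, $w'=_\Psi w$, and (G1) forces equality throughout \eqref{eq:chain}. If $i\in U$, then $s(y')=s(y+e_i)\succ_\lex s(y)$. If $i\notin U$, then $i$ won a tie against $j$ from outside $U$, so $j\notin U$ and $i<j$. Then $d=1$, $y'=y$ and $w'=w+e_i-e_j\succ_\lex w$. Either way $(y',\ell')$ beats $(y,\ell)$.
\end{proof}

\subsection{Completing the Proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:basic}, the algorithm returns an allocation whose profile $(x,k)$ satisfies $|x|+|k|=m=|y|+|\ell|$. By Lemma~\ref{lem:below}, $x\le y$ and $k\le\ell$. Hence $(x,k)=(y,\ell)$. The output has the best profile, so it is a dominating $\Psi$-maximizing allocation.
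\end{proof}

\section{Conclusions and Future Work}

Bivalued Yankee Swap is optimal because it builds the best profile one unit at a time. The applications to Nash welfare, leximin and $p$-mean welfare in \citet[Section 6]{CVZ} only verify (C1) and (C2), so they carry over unchanged.

The proof also shows where divisibility matters. Apart from keeping utilities integral, the integrality of $c$ is used once, to make the compensation $t$ in Case~1 a whole number of goods. For additive valuations, Nash welfare can still be maximized efficiently when $c$ is a half-integer, by a different algorithm (see \citealp{Mehlhorn}). It would be interesting to know whether profiles can help extend that result to submodular valuations.

\end{document}
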